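# Reflexive sheaves on $\mathbb P^3$ with $c_1\le 2$, via linear systems of quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, valid in every characteristic, of the Ballico–Huh–Malaspina classification of indecomposable, non-locally free reflexive sheaves on $\mathbb P^3$ that have $c_1\le2$ and are spanned outside a finite set. We need only assume that the sheaf is spanned outside a curve. We also correct two entries of the original list: for $(c_1,c_2)=(2,3)$ the ranks are $2,3,4$, not $2,3,5$.

## 1. Introduction

We work on $\mathbb P^3=\operatorname{Proj}S$, where $S=k[x,y,z,w]$ and $k$ is algebraically closed. Call a sheaf $F$ *almost spanned* if $H^0(F)\otimes\mathcal O\to F$ is onto outside a closed set of dimension at most $1$. A *singular point* of $F$ is a point where it is not locally free.

For a point $P$ with ideal $(u_1,u_2,u_3)$, and for a subscheme $Z$ of length two with ideal $(u_1,u_2,q)$, where the $u_i$ are linear and $q$ is quadratic, put
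$$F_P=\operatorname{coker}\big(\mathcal O(-1)\xrightarrow{(u_1,u_2,u_3)}\mathcal O^3\big),\qquad G_Z=\operatorname{coker}\big(\mathcal O(-1)\xrightarrow{(u_1,u_2,q)}\mathcal O^2\oplus\mathcal O(1)\big).$$
Two choices of generators differ by an automorphism of the target, so these sheaves depend only on $P$ and $Z$.

**Theorem 1.** *Every almost spanned reflexive sheaf on $\mathbb P^3$ with $c_1\le2$ is spanned.*

**Theorem 2.** *An indecomposable, non-locally free, almost spanned reflexive sheaf on $\mathbb P^3$ of rank $r$ with $c_1\le 2$ exists if and only if $(c_1,c_2,r)$ is one of the following.*

1. *$(1,1,2)$. The sheaves are the $F_P$.*
2. *$(2,2,2)$. The sheaves are the $G_Z$. They are parametrized bijectively by the irreducible $6$-dimensional variety $\operatorname{Hilb}^2(\mathbb P^3)$.*
3. *$(2,3,r)$ with $2\le r\le4$.*
4. *$(2,4,r)$ with $2\le r\le 8$.*

*Moreover, an almost spanned reflexive sheaf with $(c_1,c_2,r)=(2,3,4)$, no summand $\mathcal O$, and two distinct singular points $P,P'$ is isomorphic to $F_P\oplus F_{P'}$.*

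### Previous work

Sierra and Ugaglia [SU] classified spanned vector bundles on $\mathbb P^n$ with $c_1\le2$. Anghel, Coandă and Manolache [ACM] reproved and extended their result.

Ballico, Huh and Malaspina [BHM] treated reflexive sheaves that are "spanned in codimension 2", that is, outside a finite set. Under that hypothesis Theorem 1 is theirs, and Theorem 2 is their main theorem [BHM, Theorem 1.1], up to the correction below. Their proof, the only one I know, studies the curve on which $r-1$ sections become dependent. It uses a Bertini theorem for degeneracy loci, the Hartshorne–Serre correspondence, the classification in [SU], duality on reducible and non-Gorenstein curves, and stability and degeneration arguments.

### A correction

As printed, [BHM, Theorem 1.1] lists $r\in\{2,3,5\}$ for $(c_1,c_2)=(2,3)$, and says that only the sums $F_P\oplus F_{P'}$ occur in rank $4$. **The assertions about ranks 4 and 5 are both false.**

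- In rank $5$, the example of [BHM, Lemma 4.12 and Proposition 4.16] is a non-split extension of $F_P$ by $T_{\mathbb P^3}(-1)$. It is indecomposable, but it is a vector bundle. We show in §5 that the only singular sheaves with these invariants and no summand $\mathcal O$ are the sums $F_P\oplus T_{\mathbb P^3}(-1)$.
- In rank $4$, the assertion holds when there are two distinct singular points, but not in general. Indeed [BHM, Lemma 4.17] already gives an indecomposable example with one singular point. We give an explicit matrix in §5.

Theorem 2 contains every other assertion of [BHM, Theorem 1.1].

### What is new

The main novelty is the proof. We take $r+1$ sections instead of $r-1$. For $c_1=2$ this exhibits $F^\vee$ as the sheaf of relations among $r+1$ quadrics. An elementary lemma on their base scheme then presents each singular $F$ by a matrix with one or two columns, and the rest is linear algebra. None of the tools listed above is needed. The weaker hypothesis, the validity in all characteristics and the exclusion of rank $5$ come out of the same argument.

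Passing to the kernel of an evaluation map is a standard device; see [ACM]. Sorting systems of quadrics by a base line, conic or cubic, and the two-column matrix used in §4, appear in work of Huneke, Mantero, McCullough and Seceleanu on projective dimension [HMMS, §§3–4]. We use no result from these papers or from [BHM].

### Standard facts

We use the following facts about reflexive sheaves on $\mathbb P^3$, from [H, §1].

**(R1)** Duals of coherent sheaves are reflexive. A reflexive sheaf is locally free outside a finite set, and is a line bundle if it has rank one. Two reflexive sheaves that are isomorphic outside a closed set of dimension at most $1$ are isomorphic.

**(R2)** Let $\varphi$ be a map of vector bundles that is injective on fibres outside a finite set. Then $\operatorname{coker}\varphi$ is reflexive, because it has depth at least $2$ at those points by the Auslander–Buchsbaum formula and is locally free elsewhere. It is singular exactly where $\varphi$ drops rank. Since $(\operatorname{coker}\varphi)^\vee=\ker\varphi^\vee$, any reflexive $F$ with $F^\vee\cong\ker\varphi^\vee$ is isomorphic to $\operatorname{coker}\varphi$.

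## 2. From sheaves to linear systems

**Lemma 3.** *Let $F$ be an almost spanned reflexive sheaf of rank $r\ge1$ with no summand $\mathcal O$, and let $c=c_1(F)$. There is an $(r+1)$-dimensional space $W\subset S_c$ of forms without common factor such that*
$$F^\vee\cong\ker\big(W\otimes\mathcal O\to\mathcal O(c)\big).$$
*In particular $c\ge1$. If $c=1$, then $F$ is $\mathcal O(1)$, some $F_P$, or $T_{\mathbb P^3}(-1)$.*

*Proof.* The sheaf $F$ is locally free and spanned on an open set $U$ whose complement has dimension at most $1$. Among $r\times(r+1)$ matrices, those of rank less than $r$ have codimension $2$. So for each $p\in U$, the tuples in $H^0(F)^{r+1}$ that do not span the fibre at $p$ have codimension $2$. By counting dimensions, a general tuple spans $F$ outside a set of dimension at most $1$.

Remove that set from $U$. On $U$ we get an exact sequence of bundles
$$0\to\mathcal O(-c)\xrightarrow{(f_0,\dots,f_r)}\mathcal O^{r+1}\to F\to0,$$
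where the kernel is identified by taking determinants. The $f_i$ extend to forms of degree $c$. They have no common zero on $U$, hence no common factor. Dualizing and using (R1), we see that $F^\vee$ is the kernel of $(f_0,\dots,f_r):\mathcal O^{r+1}\to\mathcal O(c)$ on all of $\mathbb P^3$.

If the $f_i$ were linearly dependent, we could arrange that $f_0=0$, and $\mathcal O$ would split off. So their span $W$ has dimension $r+1\ge2$, which forces $c\ge1$.

Let $c=1$. If $\dim W=2$, the kernel is $\mathcal O(-1)$. If $\dim W$ is $3$ or $4$, then (R2) gives $F_P$ or $T_{\mathbb P^3}(-1)$ respectively. ∎

## 3. The base scheme of a system of quadrics

By a *conic* we mean any complete intersection of a plane and a quadric, possibly reducible or non-reduced.

**Lemma 4.** *Let $W\subset S_2$ have dimension at least $3$ and no common factor. Its base scheme $X$ satisfies at least one of the following.*

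- *(a) $X$ is finite or empty.*
- *(b) $X$ coincides with a reduced line outside a finite set.*
- *(c) $X$ contains a conic.*
- *(d) $X$ is a divisor on a smooth quadric belonging to $W$.*

*Proof.* Suppose first that $W$ contains a smooth quadric $Q\cong\mathbb P^1\times\mathbb P^1$. Then $W$ cuts out on $Q$ a linear system of type $(2,2)$. Let $D$, of type $(i,j)$, be its fixed part. Then $X=D$ away from the finitely many base points of the moving part. If $i=2$ or $j=2$, the moving part is pulled back from $\mathbb P^1$ and so has no base points, which gives (d). Otherwise $D$ is empty, a line, or a plane section of $Q$, which gives (a), (b) or (c).

Now suppose that all members of $W$ are singular and that (a) and (c) fail. We prove (b).

Choose an integral curve $L\subset X$. It lies on two coprime members of $W$. It is not their complete intersection, since $\dim W\ge3$, so $\deg L\le3$. It is not a conic, by assumption. It is not a plane cubic, since $W$ has no common factor. It is not a twisted cubic, since $W$ would then be the whole net of quadrics through $L$, which has smooth members. So $L$ is a line, say $x=y=0$.

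Consider the image $\overline W\subset\langle x,y\rangle\otimes\langle z,w\rangle$ of $W$ modulo $\langle x^2,xy,y^2\rangle$. It contains no tensor of rank two, because every quadric
$$xz+yw+\alpha x^2+\beta xy+\gamma y^2=x(z+\alpha x+\beta y)+y(w+\gamma y)$$
is smooth. A linear space of tensors of rank at most one has a common left factor or a common right factor. A common left factor, say $x$, would give $W\subset(x,y^2)$, which is case (c). So after a change of coordinates $\overline W=\langle xz,yz\rangle$.

Thus $W\subset k[x,y,z]$, and $X$ is a cone with vertex $P=(0:0:0:1)\in L$. It contains no second line through $P$, since it contains no conic. So $X=L$ as sets. At points of $L$ with $z\ne0$, the space $W$ generates $\mathcal I_L/\mathcal I_L^2$, and hence generates $\mathcal I_L$ by Nakayama's lemma. This gives (b). ∎

## 4. Three resolutions

**Proposition 5.** *Let $F$ be an almost spanned reflexive sheaf of rank $r\ge2$ with $c_1=2$ and no summand $\mathcal O$. Then $F$ is a spanned vector bundle, or it has one of the following resolutions:*
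$$\begin{aligned}
&\text{(A)}&&0\to\mathcal O(-2)\xrightarrow{\varphi}\mathcal O^{r+1}\to F\to0,&&c_2=4;\\
&\text{(B)}&&0\to\mathcal O(-1)^2\xrightarrow{\varphi}\mathcal O^{r+2}\to F\to0,&&c_2=3;\\
&\text{(C)}&&0\to\mathcal O(-1)\xrightarrow{\varphi}\mathcal O^{r}\oplus\mathcal O(1)\to F\to0,&&c_2=2.
\end{aligned}$$

*Proof.* The values of $c_2$ come from the Chern polynomials $(1-2h)^{-1}$, $(1-h)^{-2}$ and $(1+h)(1-h)^{-1}$.

Take $W$ as in Lemma 3, with basis $q_0,\dots,q_r$. Then $F^\vee$ is the sheaf of relations $\sum s_iq_i=0$. We go through the four cases of Lemma 4.

(a) By (R2), $F$ has the resolution (A) with $\varphi=(q_0,\dots,q_r)$.

(b) Let the line be $L=\{x=y=0\}$ and write $q_i=a_ix+b_iy$. Let $\varphi$ be the $(r+2)\times2$ matrix with rows $(a_i,b_i)$ and $(y,-x)$. We have $\sum s_iq_i=0$ if and only if
$$\textstyle\sum s_i\,(a_i,b_i)+t\,(y,-x)=0$$
for some $t$, which is then unique. So $F^\vee\cong\ker\varphi^\vee$.

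The matrix $\varphi$ has rank $2$ outside $X$, since the $q_i$ are among its minors, up to sign. It also has rank $2$ at each point $p\in L$ where the $q_i$ generate $\mathcal I_L$, since the rows $(a_i,b_i)$ are the coordinates of the $q_i$ in the two-dimensional space $\mathcal I_L\otimes k(p)$. Only finitely many points remain, so (R2) gives (B).

(c) Let $\ell=0$ be the plane of the conic. Then $W$ has a basis $\ell u_1,\dots,\ell u_r,q$, with the $u_i$ independent linear forms and $\ell\nmid q$. In any relation $\ell\sum s_iu_i+sq=0$, the coefficient $s$ is divisible by $\ell$. Dividing by $\ell$ gives
$$F^\vee\cong\ker\big((u_1,\dots,u_r,q):\mathcal O^r\oplus\mathcal O(-1)\to\mathcal O(1)\big).$$
If $u_1,\dots,u_r,q$ have finitely many common zeros, (R2) gives (C). Otherwise $r=2$ and $q\in(u_1,u_2)$. An automorphism of the source then replaces $q$ by $0$, and $F\cong\mathcal O(1)^2$.

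(d) Let $Q=\{q_0=0\}$ be the smooth quadric. A relation among the $q_i$ is the same as a relation among $q_1,\dots,q_r$ modulo $q_0$. So there is an exact sequence
$$0\to F^\vee\to\mathcal O^r\to\mathcal O_Q(2)\otimes\mathcal O_Q(-X)\to0.$$
The last term is a line bundle on $Q$, so it has local projective dimension $1$ on $\mathbb P^3$. Hence $F^\vee$ and $F$ are locally free. Dualizing gives
$$0\to\mathcal O^r\to F\to\mathcal O_Q(X)\to0.$$
Every effective line bundle on $Q$ is spanned and $H^1(\mathcal O)=0$, so $F$ is spanned. ∎

**Proof of Theorem 1.** Split off all summands $\mathcal O$. By Lemma 3 and Proposition 5, what remains is zero, one of $\mathcal O(1)$, $\mathcal O(2)$, $F_P$, $T_{\mathbb P^3}(-1)$, a spanned bundle, or a sheaf of type (A), (B) or (C). All of these are spanned. ∎

## 5. Proof of Theorem 2

For a resolution of shape (A) or (B), $H^0(F^\vee)$ is the space of $k$-linear relations among the rows of $\varphi$, and a zero row splits off a copy of $\mathcal O$. Hence

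$(*)$ *$F$ has no summand $\mathcal O$ if and only if the rows of $\varphi$ are linearly independent over $k$.*

### Necessity

Let $F$ be reflexive, almost spanned, indecomposable and singular at a point $P$, with $c_1\le2$. Then $r\ge2$ by (R1). If $c_1\le1$, Lemma 3 gives $F\cong F_P$, which has $(c_1,c_2,r)=(1,1,2)$. If $c_1=2$, Proposition 5 gives a resolution in which $\varphi$ drops rank at $P$.

**Type (A).** The entries of $\varphi$ are $r+1$ independent quadrics through $P$. So $r+1\le9$.

**Type (B).** After a column operation, the first column of $\varphi$ vanishes at $P$. The $r+2$ independent rows then lie in the $7$-dimensional space $(I_P)_1\oplus S_1$, so $r\le5$. If $r=5$, they form a basis of this space. Row operations then make $\varphi$ block diagonal, and $F\cong F_P\oplus T_{\mathbb P^3}(-1)$. Hence $r\le4$.

**Type (C).** Here $\varphi=(u_1,\dots,u_r,q)$ vanishes at $P$, and the $u_i$ are independent. We have $q\notin(u_1,\dots,u_r)$, since otherwise an automorphism of the target makes $q=0$ and $\mathcal O(1)$ splits off. So the $u_i$ do not generate $I_P$. Hence $r=2$ and $F\cong G_Z$, where $Z=\{u_1=u_2=q=0\}$.

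### Existence in cases 1 and 2

The sheaves $F_P$ and $G_Z$ are spanned, and by (R2) they are reflexive and singular. A singular reflexive sheaf of rank two is indecomposable, since its summands would be line bundles.

Dualizing the presentation of $G_Z$ gives $\mathcal Ext^1(G_Z,\mathcal O)\cong\mathcal O_Z$, so $G_Z$ determines $Z$. The sheaves in case 2 are therefore parametrized bijectively by $\operatorname{Hilb}^2(\mathbb P^3)$. This is a $\mathbb P^2$-bundle over the Grassmannian of lines, so it is irreducible of dimension $6$.

The family $\mathfrak A$ of [BHM] is defined as the set of spanned reflexive sheaves of rank two with $(c_1,c_2,c_3)=(2,2,2)$. It is exactly the set of the $G_Z$, because $c_3(G_Z)=2$ while a bundle of rank two has $c_3=0$.

### Existence in cases 3 and 4

Suppose that a spanned reflexive sheaf with $c_1=2$ and no summand $\mathcal O$ decomposes as $E\oplus E'$. By Lemma 3, each summand is $\mathcal O(1)$, some $F_P$, or $T_{\mathbb P^3}(-1)$. These have ranks $1,2,3$ and $c_2=0,1,1$ respectively. Since $c_2(E\oplus E')=1+c_2(E)+c_2(E')$, we get:

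$(**)$ *Such a sum has $c_2\le3$. If $c_2=3$, its rank is at least $4$, with equality only for the sums $F_P\oplus F_{P'}$.*

Now fix $P=(0:0:0:1)$.

**Case 4.** For $2\le r\le8$, extend $x^2,y^2,z^2$ to $r+1$ independent quadrics through $P$, and use them as $\varphi$ in (A). Their only common zero is $P$, so the cokernel is reflexive, spanned and singular. It is indecomposable by $(*)$ and $(**)$.

**Case 3.** For $2\le r\le4$, let $\varphi$ in (B) consist of the first $r+2$ rows of
$$\begin{pmatrix}x&0\\y&x\\z&y\\0&z\\w&0\\y&0\end{pmatrix}.$$
The rows are independent. The minors include $x^2$, $y^2-xz$ and $z^2$, and the second column vanishes at $P$. So $\varphi$ drops rank exactly at $P$. The cokernel $F$ is thus reflexive, spanned, singular exactly at $P$, and has no summand $\mathcal O$.

By $(**)$, $F$ can decompose only if $r=4$ and $F\cong F_P\oplus F_P$. But for $r=4$ the matrix $\varphi(P)$ has rank one, so the fibre of $F$ at $P$ has dimension $5$, whereas that of $F_P\oplus F_P$ has dimension $6$. So $F$ is indecomposable.

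### The last assertion

Let $F$ have $(c_1,c_2,r)=(2,3,4)$, no summand $\mathcal O$, and singular points $P\ne P'$. It is of type (B). Some nonzero combination of the columns of $\varphi$ vanishes at $P$, and some nonzero combination vanishes at $P'$. These are not proportional, since otherwise $\varphi$ would drop rank along the line $PP'$, contrary to (R1).

Take these combinations as the two columns. The six independent rows then form a basis of $(I_P)_1\oplus(I_{P'})_1$. Row operations make $\varphi$ block diagonal, and $F\cong F_P\oplus F_{P'}$. ∎

## References

[ACM] C. Anghel, I. Coandă and N. Manolache, *Globally generated vector bundles on $\mathbb P^n$ with $c_1=4$*, arXiv:1305.3464.

[BHM] E. Ballico, S. Huh and F. Malaspina, *Reflexive and spanned sheaves on $\mathbb P^3$*, arXiv:1301.1822. All quoted statements and numbering refer to the arXiv text.

[H] R. Hartshorne, *Stable reflexive sheaves*, Math. Ann. 254 (1980), 121–176.

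[HMMS] C. Huneke, P. Mantero, J. McCullough and A. Seceleanu, *The projective dimension of codimension two algebras presented by quadrics*, arXiv:1304.0745.

[SU] J. C. Sierra and L. Ugaglia, *On globally generated vector bundles on projective spaces*, J. Pure Appl. Algebra 213 (2009), 2141–2146.
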